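\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bh}{\mathbf h}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\balp}{{\boldsymbol{\alpha}}}
\newcommand{\bgam}{{\boldsymbol{\gamma}}}

\begin{document}

\title[A trigonometric minorant and diophantine approximation]{A trigonometric minorant and multiplicative diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83, 11J20, 11L07}
\keywords{Metric diophantine approximation, Gallagher's theorem, exponential sums}

\begin{abstract}
Chow and Technau refined Gallagher's theorem to fibres, in every dimension and with shifts in the fixed coordinates, by developing a structure theory for Bohr sets. We give a short, elementary proof of their theorem. We replace the reciprocal of the distance to the nearest integer by a non-negative trigonometric polynomial lying beneath it. The hypotheses of the 1941 theorem of Duffin and Schaeffer can then be checked by summing geometric series. Bohr sets, lattice point counting and inhomogeneous transference are not needed, and the fixed vector is only required to have finite dual exponent.
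\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

Littlewood conjectured that, whatever the real numbers $\alpha$ and $\beta$, the product $n \|n\alpha\| \cdot \|n\beta\|$ takes arbitrarily small values as $n$ runs through the positive integers. For typical numbers more is true. By a theorem of Gallagher \cite{Gal1962}, if $k \ge 2$ then
\begin{equation} \label{liminf}
\liminf_{n \to \infty} n (\log n)^k \|n\alpha_1\| \cdots \|n\alpha_k\| = 0
\end{equation}
for almost every point of $\bR^k$. Beresnevich, Haynes and Velani \cite{BHV2020} proved that when $k=2$ only one of the coordinates has to be typical, and asked about larger $k$. Their question was answered in \cite{CT2019}.

\begin{thm}[Chow--Technau] \label{solution}
Fix $k \ge 2$ and real numbers $\alpha_1, \ldots, \alpha_{k-1}$. Then \eqref{liminf} holds for almost every $\alpha_k \in \bR$.
\end{thm}

This comes from the main theorem of \cite{CT2019}, which allows shifts and a general approximating function. We write $d = k-1$ throughout. For $\balp \in \bR^d$, the \emph{multiplicative exponent} $\omega^\times(\balp)$ is the supremum of those $w$ for which $\|n\alpha_1\| \cdots \|n\alpha_d\| < n^{-w}$ has infinitely many solutions $n \in \bN$.

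\begin{thm}[Chow--Technau] \label{main}
Let $d \ge 1$ and $\balp, \bgam \in \bR^d$, and suppose that $\omega^\times(\balp) < \frac{d}{d-1}$, where the right hand side is $\infty$ if $d=1$. Let $\psi: \bN \to \bR_{\ge 0}$ be non-increasing, with
\begin{equation} \label{divergence}
\sum_{n=1}^\infty \psi(n) (\log n)^d = \infty.
\end{equation}
Then, for almost every $\beta \in \bR$, the inequality
\begin{equation} \label{goal}
\|n\alpha_1 - \gamma_1\| \cdots \|n\alpha_d - \gamma_d\| \cdot \|n\beta\| < \psi(n)
\end{equation}
has infinitely many solutions $n \in \bN$.
\end{thm}

The case $d=1$ is due to Chow \cite{Cho2018}. Theorem \ref{solution} is deduced as in \cite{CT2019}. If $\omega^\times(\balp) > 1$, then \eqref{liminf} holds for every $\alpha_k$, since $\|n\alpha_k\| \le 1$. Otherwise Theorem \ref{main} applies, with $\bgam = \bzero$ and $\psi(n) = (n (\log n)^k \log \log n)^{-1}$ for $n \ge 3$.

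Our purpose is to give a short proof of Theorem \ref{main}. At no extra cost, it yields a little more.

\begin{thm} \label{dual}
Theorem \ref{main} remains true if the hypothesis on $\omega^\times(\balp)$ is replaced by the following: there exists $\tau > 0$ such that
\begin{equation} \label{dioph}
\| \bh \cdot \balp \| \gg |\bh|^{-\tau} \qquad (\bzero \ne \bh \in \bZ^d).
\end{equation}
\end{thm}

Condition \eqref{dioph} says that the dual exponent of $\balp$ is finite. It follows from the hypothesis of Theorem \ref{main}, by Lemma \ref{transference} below, so Theorem \ref{dual} contains Theorem \ref{main}. For $d \ge 2$ it is strictly weaker. Indeed, let $\alpha_1$ be a non-Liouville irrational with $\omega^\times(\alpha_1) > 2$. Then $\omega^\times(\balp) > 2$ for all $\alpha_2, \ldots, \alpha_d$, whereas \eqref{dioph} holds for almost all $\alpha_2, \ldots, \alpha_d$ by the Borel--Cantelli lemma.

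\subsection{Techniques}

We keep the framework of \cite{BHV2020, Cho2018, CT2019}, in which \eqref{goal} is read as an inequality for $\|n\beta\|$ with the non-monotonic right hand side
\begin{equation} \label{Phi}
\frac{\psi(n)}{\|n\alpha_1 - \gamma_1\| \cdots \|n\alpha_d - \gamma_d\|}.
\end{equation}
As in those works, the metric input is the following classical result; see \cite{DS1941} or \cite[Theorem 2.5]{Har1998}. Here $\varphi$ is Euler's function.

\begin{thm}[Duffin--Schaeffer theorem] \label{DS}
Let $\Psi: \bN \to \bR_{\ge 0}$ satisfy $\sum_n \Psi(n) = \infty$. Suppose that, for some $c > 0$, there are infinitely many $X \in \bN$ with
\begin{equation} \label{ratio}
\sum_{n \le X} \frac{\varphi(n)}{n} \Psi(n) \ge c \sum_{n \le X} \Psi(n).
\end{equation}
Then, for almost every $\beta \in \bR$, we have $\|n\beta\| < \Psi(n)$ for infinitely many $n$.
\end{thm}

The difficulty is to find a function $\Psi$ below \eqref{Phi} for which these hypotheses can be verified. In \cite{CT2019}, the function \eqref{Phi} is truncated, and its support is split into about $(\log N)^d$ Bohr sets. These are compared from inside and from outside with generalised arithmetic progressions, by means of reduced successive minima and the transference theorem of Bugeaud and Laurent \cite{BL2005}. The totient function is then averaged over the progressions, using the AM--GM inequality and Davenport's lattice point estimate. The later papers \cite{CT2023, CT2024} rest on the same structure theory. The Koukoulopoulos--Maynard theorem \cite{KM2020} removes the need to compare the two sums in \eqref{ratio}, but one still has to bound the totient-weighted sum from below. For $d=1$, Yu \cite{Yu} used discrepancy estimates in place of the structure theory. His version has a shift in the last coordinate, subject to a diophantine condition which excludes the zero shift considered here.

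We choose $\Psi$ differently. Each factor $1/\|x\|$ in \eqref{Phi} is replaced by a constant multiple of
\begin{equation} \label{F}
F_M(x) = \Biggl| \sum_{m=1}^M \frac{e(mx)}{\sqrt m} \Biggr|^2,
\end{equation}
where $M$ is a small power of $n$. This polynomial is non-negative and at most $4/\|x\|$, and its mean value is about $\log M$. It therefore removes the singularity while retaining the logarithm, and no decomposition according to the sizes of the $\|n\alpha_i - \gamma_i\|$ is required. The shifts merely rotate Fourier coefficients, and both sides of \eqref{ratio} reduce to geometric series. Lemmas \ref{minorant} and \ref{mean} thus take the place of \cite[\S\S 3--5]{CT2019}.

The idea of minorising $1/\|x\|$ by a non-negative trigonometric polynomial with logarithmic mean is due to L\^e and Vaaler \cite[\S 3]{LV2015}. They built such a polynomial from extremal functions, and used it to bound homogeneous sums of reciprocals of fractional parts from below. Theirs would serve here too, but \eqref{F} is quicker to analyse. The individual estimates below are of a standard kind. Our contribution is the observation that the minorant can itself serve as the approximating function in Theorem \ref{DS}, so that the sums of reciprocals never have to be estimated.

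\subsection{Open problems}

\subsubsection{A shift in the last coordinate}
Chow and Technau \cite{CT2024} went on to prove Theorem \ref{main} with $\|n\beta - \delta\|$ in place of $\|n\beta\|$, for any $\delta \in \bR$. We do not reprove that extension. It would follow from our argument, assuming only \eqref{dioph}, if Theorem \ref{DS} were replaced by the weak inhomogeneous Duffin--Schaeffer conjecture, a proof of which has been announced in \cite{OAI}. It would be interesting to have a short, self-contained treatment.

\subsubsection{Infinite dual exponent}
Condition \eqref{dioph} cannot simply be dropped: for $d=1$, there are counterexamples in \cite{CT2024} with $\alpha_1$ Liouville and $\gamma_1$ suitably chosen. When $\bgam = \bzero$, we do not know whether any condition on $\balp$ is needed.

\subsection{Organisation}

We show in \S\ref{exponents} that the hypothesis of Theorem \ref{main} implies \eqref{dioph}. The minorant is studied in \S\ref{poly} and averaged in \S\ref{average}, and the proof is completed in \S\ref{final}. For completeness, the appendix recalls the proof of Theorem \ref{DS}.

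\subsection{Notation}

We write $\|x\|$ for the distance from $x$ to $\bZ$, and $e(x) = e^{2\pi i x}$. The supremum norm of a vector $\bh$ is $|\bh|$, and $\mu$ is the M\"obius function. The symbols $O$, $\ll$, $\gg$ and $\asymp$ have their usual meanings, with constants that may depend on $\balp$ and on the exponents $w$ and $\tau$. We shall use the geometric series bound
\begin{equation} \label{geometric}
\Bigl| \sum_{A < m \le B} e(mx) \Bigr| \le \frac1{2\|x\|} \qquad (x \notin \bZ).
\end{equation}

\section{Multiplicative and dual exponents}
\label{exponents}

The following consequence of Khintchine's transference principle \cite{Khi1926} was noted in \cite[\S 2]{CT2019}. We prove it directly from Dirichlet's theorem.

\begin{lemma}[Transference] \label{transference}
If $\omega^\times(\balp) < \frac{d}{d-1}$, then \eqref{dioph} holds for some $\tau > 0$.
\end{lemma}

\begin{proof}
Fix $w > \omega^\times(\balp) \ge 0$ such that $\kappa := d - (d-1)w$ is positive. As $\omega^\times(\balp)$ is finite, each $\alpha_i$ is irrational, and so $\prod_i \|n\alpha_i\| \gg n^{-w}$ for all $n \in \bN$.

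Let $\bh \ne \bzero$ and $H = |\bh|$. By symmetry, we may suppose that $h_d = H$. Consider any $Q \in \bN$ with $\|\bh \cdot \balp\| \le Q^{-d}$, for example $Q=1$. Dirichlet's theorem provides a positive integer $q \le Q^{d-1}$ such that $\|q\alpha_i\| \le 1/Q$ for all $i < d$; if $d=1$, take $q=1$. Put $n = qH$. Then $\|n\alpha_i\| \le H/Q$ for $i<d$, and
\[
\|n\alpha_d\| \le q \|\bh \cdot \balp\| + \sum_{i<d} |h_i| \cdot \|q\alpha_i\| \le dH/Q.
\]
Hence $(Q^{d-1}H)^{-w} \le n^{-w} \ll (H/Q)^d$, which gives $Q^\kappa \ll H^{d+w}$. There is therefore a largest such $Q$, and for this $Q$ we have
\[
\|\bh \cdot \balp\| > (Q+1)^{-d} \gg H^{-d(d+w)/\kappa}. \qedhere
\]
\end{proof}

It remains to prove Theorem \ref{dual}, so in \S\S \ref{poly}--\ref{final} we assume \eqref{dioph}.

\section{The trigonometric minorant}
\label{poly}

\begin{lemma}[Pointwise bound] \label{minorant}
For all $M \in \bN$ and $x \in \bR$, we have $\|x\| F_M(x) \le 4$.
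\end{lemma}

\begin{proof}
We may suppose that $x \notin \bZ$. Put $y = (4\|x\|)^{-1}$. The terms with $m \le y$ contribute at most $2\sqrt y$ to the sum in \eqref{F}. By Abel's inequality and \eqref{geometric}, those with $m > y$ contribute at most $y^{-1/2} (2\|x\|)^{-1} = 2 \sqrt y$. Thus $F_M(x) \le 16 y$.
\end{proof}

For $N \in \bN$, put
\[
\eps = \frac1{d + (d+1)\tau}, \qquad M = \lfloor N^\eps \rfloor, \qquad W_N(n) = \prod_{i=1}^d F_M(n\alpha_i - \gamma_i).
\]
Then $W_N(n) \ge 0$, and Lemma \ref{minorant} gives
\begin{equation} \label{below}
W_N(n) \prod_{i=1}^d \|n\alpha_i - \gamma_i\| \le 4^d.
\end{equation}
On expanding the square in \eqref{F}, we see that $F_M$ has degree less than $M$ and constant term $L = \sum_{m \le M} 1/m$. Its coefficients are non-negative, and their sum is $F_M(0) \le 4M$. Consequently
\begin{equation} \label{expansion}
W_N(n) = L^d + \sum_{0 < |\bh| < M} c_\bh \, e(n \bh \cdot \balp), \qquad \sum_{0 < |\bh| < M} |c_\bh| \le (4M)^d,
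\end{equation}
where $\bh$ runs over $\bZ^d$ and the coefficients $c_\bh$ are independent of $n$.

\section{The minorant on average}
\label{average}

One calculation handles the sums with and without the totient function.

\begin{lemma}[Mean values] \label{mean}
For all sufficiently large $N$, we have
\[
\sum_{N < n \le 2N} W_N(n) \asymp \sum_{N < n \le 2N} \frac{\varphi(n)}{n} W_N(n) \asymp N (\log N)^d.
\]
\end{lemma}

\begin{proof}
Let $f(n)$ be either $1$ or $\varphi(n)/n$. Then $f(n) = \sum_{q \mid n} g(q)/q$, where $g$ is the indicator function of $\{1\}$ in the first case, and $g = \mu$ in the second. For $\bh \in \bZ^d$, we thus have
\[
S(\bh) := \sum_{N < n \le 2N} f(n) e(n \bh \cdot \balp) = \sum_{q \le 2N} \frac{g(q)}{q} \sum_{N/q < m \le 2N/q} e(mq \bh \cdot \balp).
\]
If $\bh = \bzero$, then the inner sum is $N/q + O(1)$. Since $\sum_{q \ge 1} g(q)/q^2$ equals $1$ or $6/\pi^2$, this gives $S(\bzero) \asymp N$.

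If $0 < |\bh| < M$, then the inner sum is $O((qM)^\tau)$, by \eqref{geometric} and by \eqref{dioph} applied to $q\bh$. Trivially, it is also at most $2N/q$ in modulus. As $|g| \le 1$, we obtain
\[
S(\bh) \ll \sum_{q \le M^d} \frac{(qM)^\tau}{q} + \sum_{q > M^d} \frac{N}{q^2} \ll M^{(d+1)\tau} + \frac{N}{M^d} \ll \frac{N}{M^d},
\]
the last step being due to our choice of $\eps$. Now \eqref{expansion} yields
\[
\sum_{N < n \le 2N} f(n) W_N(n) = L^d S(\bzero) + O(N),
\]
and the lemma follows because $L \asymp \log N$.
\end{proof}

\section{Applying the Duffin--Schaeffer theorem}
\label{final}

Let $N_0$ be a large power of two, and let $N$ run through $N_0, 2N_0, 4N_0, \ldots$. Define $\Psi(n) = 0$ for $n \le N_0$, and
\[
\Psi(n) = 5^{-d} \psi(2N) W_N(n) \qquad (N < n \le 2N).
\]
By Lemma \ref{mean}, we have
\[
\sum_{N < n \le 2N} \frac{\varphi(n)}{n} \Psi(n) \asymp \sum_{N < n \le 2N} \Psi(n) \asymp \psi(2N) N (\log N)^d.
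\]
Summing over $N$ shows that \eqref{ratio} holds whenever $X$ is a power of two, with $c$ independent of $X$. As $\psi$ is non-increasing, we also have
\[
\psi(2N) N (\log N)^d \gg \sum_{2N < n \le 4N} \psi(n) (\log n)^d,
\]
so \eqref{divergence} implies that $\sum_n \Psi(n) = \infty$.

By Theorem \ref{DS}, for almost every $\beta$ there are infinitely many $n$ with $\|n\beta\| < \Psi(n)$. Any such $n$ lies in an interval $(N, 2N]$ for which $\psi(2N) > 0$, and \eqref{below} gives
\[
\|n\beta\| \prod_{i=1}^d \|n\alpha_i - \gamma_i\| \le (4/5)^d \psi(2N) < \psi(n).
\]
This proves Theorem \ref{dual}, and with it Theorems \ref{main} and \ref{solution}. \qed

\appendix

\section{The classical metric input}

Nothing in this appendix is new. We prove Theorem \ref{DS} by combining the overlap estimate of Duffin and Schaeffer \cite{DS1941} with the zero-one law of Cassels \cite{Cas1950}, the latter obtained from ergodicity as in \cite{Gal1961}. Let $\lambda$ denote Lebesgue measure on $\bR/\bZ$.

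If $\Psi(n) > 1/2$ infinitely often, then there is nothing to prove. After altering finitely many values of $\Psi$ and halving $c$, we may therefore assume that $\Psi \le 1/2$. Fix $\eta \in (0,1]$, and put $r_n = \eta \Psi(n)/n$. Let $E_n \subseteq \bR/\bZ$ be the union of the open arcs of radius $r_n$ centred at the reduced fractions with denominator $n$. These arcs are disjoint, so $\lambda(E_n) = 2 \varphi(n) r_n$.

Let $m \ne n$, with $r_m \le r_n$, and let $\ell$ be the least common multiple of $m$ and $n$. As $a$ and $b$ run through the residues modulo $m$ and $n$ respectively, the difference $a/m - b/n$ takes each value in $\ell^{-1}\bZ/\bZ$ exactly $mn/\ell$ times. It is non-zero when both fractions are reduced, and at most $4 \ell r_n$ of its non-zero values lie within $2r_n$ of zero. Hence at most $4mnr_n$ pairs of arcs meet, each in measure at most $2r_m$, and so
\[
\lambda(E_m \cap E_n) \le 8 \eta^2 \Psi(m) \Psi(n).
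\]
The hypotheses ensure that $\sum_n \lambda(E_n) = \infty$. The divergence Borel--Cantelli lemma \cite[Lemma 2.3]{Har1998} then gives the first of the inequalities
\[
\lambda \Bigl( \limsup_{n \to \infty} E_n \Bigr) \ge \limsup_{X \to \infty} \frac{\bigl( \sum_{n \le X} \lambda(E_n) \bigr)^2}{\sum_{m,n \le X} \lambda(E_m \cap E_n)} \ge \frac{c^2}{2}.
\]
For the second, put $Y = \sum_{n \le X} \Psi(n)$. When $X$ satisfies \eqref{ratio}, the numerator is at least $(2c\eta Y)^2$ and the denominator is at most $2\eta Y + 8\eta^2 Y^2$, and $Y \to \infty$.

Let $A_\eta$ be the set of $\beta \in \bR/\bZ$ such that $\|n\beta\| < \eta \Psi(n)$ infinitely often. We have shown that $\lambda(A_\eta) \ge c^2/2$. These sets shrink as $\eta$ decreases, so their intersection $A$ also has measure at least $c^2/2$. The doubling map sends $A_{\eta/2}$ into $A_\eta$, and hence sends $A$ into itself. This map preserves $\lambda$ and is ergodic, so $\lambda(A) = 1$. \qed

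\begin{thebibliography}{99}

\bibitem{BHV2020} V. Beresnevich, A. Haynes and S. Velani, \emph{Sums of reciprocals of fractional parts and multiplicative Diophantine approximation}, Mem. Amer. Math. Soc. \textbf{263} (2020), no. 1276.

\bibitem{BL2005} Y. Bugeaud and M. Laurent, \emph{On exponents of homogeneous and inhomogeneous Diophantine approximation}, Mosc. Math. J. \textbf{5} (2005), 747--766.

\bibitem{Cas1950} J. W. S. Cassels, \emph{Some metrical theorems in Diophantine approximation. I}, Proc. Cambridge Philos. Soc. \textbf{46} (1950), 209--218.

\bibitem{Cho2018} S. Chow, \emph{Bohr sets and multiplicative diophantine approximation}, Duke Math. J. \textbf{167} (2018), 1623--1642.

\bibitem{CT2019} S. Chow and N. Technau, \emph{Higher-rank Bohr sets and multiplicative diophantine approximation}, Compos. Math. \textbf{155} (2019), 2214--2233.

\bibitem{CT2023} S. Chow and N. Technau, \emph{Counting multiplicative approximations}, arXiv:2203.10380.

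\bibitem{CT2024} S. Chow and N. Technau, \emph{Littlewood and Duffin--Schaeffer-type problems in diophantine approximation}, Mem. Amer. Math. Soc. \textbf{296} (2024).

\bibitem{DS1941} R. J. Duffin and A. C. Schaeffer, \emph{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. \textbf{8} (1941), 243--255.

\bibitem{Gal1961} P. X. Gallagher, \emph{Approximation by reduced fractions}, J. Math. Soc. Japan \textbf{13} (1961), 342--345.

\bibitem{Gal1962} P. X. Gallagher, \emph{Metric simultaneous diophantine approximation}, J. London Math. Soc. \textbf{37} (1962), 387--390.

\bibitem{Har1998} G. Harman, \emph{Metric number theory}, London Math. Soc. Monographs (N.S.) \textbf{18}, Clarendon Press, Oxford, 1998.

\bibitem{Khi1926} A. Khintchine, \emph{\"Uber eine Klasse linearer diophantischer Approximationen}, Rend. Circ. Mat. Palermo \textbf{50} (1926), 170--195.

\bibitem{KM2020} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. (2) \textbf{192} (2020), 251--307.

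\bibitem{LV2015} T. H. L\^e and J. D. Vaaler, \emph{Sums of products of fractional parts}, Proc. London Math. Soc. (3) \textbf{111} (2015), 561--590.

\bibitem{OAI} OpenAI, \emph{The weak inhomogeneous Duffin--Schaeffer conjecture}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Yu} H. Yu, \emph{On the metric theory of multiplicative Diophantine approximation}, arXiv:2010.09004.

\end{thebibliography}

\end{document}
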